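\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ben}{\mathbb N}
\newcommand{\beq}{\mathbb Q}
\newcommand{\bez}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bl}{\operatorname{bl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Compatibility and maximality of infinite\\ partition regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hindman, Leader and Strauss proved that the Finite Sums system remains image partition regular when translates of certain Milliken-Taylor systems are adjoined to it, each translated by its own new variable. We determine exactly which finite families of translated Milliken-Taylor systems are image partition regular, allowing the translations to be arbitrary linear forms in new variables.

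The same method dispenses with translations when each variable occurs in only finitely many of the added rows. For example, every central set contains the finite sums of a sequence together with all the numbers $x_n+2x_{n+1}+x_{n+2}$. This answers a question of the same authors, and leads to a disproof of their conjecture that the Deuber-Hindman matrix is image maximal. We also answer their final question by showing that no matrix is universally image maximal. In contrast, one centrally image partition regular matrix dominates all the others.

\bigskip\noindent\textbf{Keywords:} Image partition regular; Milliken-Taylor systems; central sets
\end{abstract}

\section{Introduction}

Many theorems of Ramsey Theory say that, for every finite colouring of $\ben=\{1,2,\ldots\}$, a given family of linear forms can be made monochromatic. For Schur's Theorem the forms are $x,y,x+y$, and for van der Waerden's Theorem they are $x,x+y,\ldots,x+ky$. It is convenient to regard the forms as the rows of a matrix. Our matrices have rational entries, countably many rows and columns, and finitely many nonzero entries in each row. An {\it image\/} of $A$ is the set of entries of $A\vec x$, where $\vec x$ has entries in $\ben$. The matrix is {\it image partition regular}, or {\it IPR}, if for every finite colouring of $\ben$ some colour class contains an image of it.

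The finite IPR matrices were characterised by Hindman and Leader \cite{HL}, following work of Rado \cite{R} and Deuber \cite{D}. They are all compatible with one another, since each is {\it centrally IPR}, meaning that it has an image in every central set. (Central sets are defined in Section 2. Every finite colouring has a central colour class.)

The basic infinite example is the Finite Sums matrix $\mathbf F$, whose rows are all the nonzero rows of $0$'s and $1$'s. Its images are denoted by $FS(\vec x)$, and it is IPR by Hindman's Theorem \cite{H}. It belongs to the following family.

\begin{definition}
A sequence $\vec a=\langle a_0,\ldots,a_k\rangle$ of nonzero integers is {\it compressed\/} if adjacent terms are distinct. Given $\vec x=\langle x_n\rangle_{n=0}^\infty$, we write $MT(\vec a,\vec x)$ for the set of all numbers $\sum_{i=0}^k a_i\sum_{n\in F_i}x_n$, where the $F_i$ are finite nonempty subsets of $\omega$ with $\max F_i<\min F_{i+1}$.
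\end{definition}

These systems are IPR when $a_k>0$. For positive coefficients this is due to Milliken \cite{M} and Taylor \cite{T}; see \cite[Theorem 1.3]{HLS} for the general case. However, two of them can be forced into different colour classes unless their sequences are proportional \cite{DHLL,HLSb}. Hindman, Leader and Strauss discovered that translation can remove this obstruction.

\begin{theorem}\label{old}
Let $\vec a_0,\vec a_1,\ldots$ be compressed sequences of length at least two, each ending in $1$, and let $C$ be central. There are sequences $\langle b_i\rangle_{i=0}^\infty$ and $\vec x$ in $\ben$ such that $C$ contains $FS(\vec x)$ and all the sets $b_i+MT(\vec a_i,\langle x_n\rangle_{n=i}^\infty)$.
\end{theorem}

\begin{proof}
\cite[Theorem 6.3]{HLS}. (All references to \cite{HLS} use the numbering of the arXiv version.)
\end{proof}

Here the untranslated system has to be $FS(\vec x)$, every other system needs a new variable of its own, and there is no converse. We know of no later improvement. The compatibility results of Patra and Ghosh \cite{PG} and of Patra and Shyamal \cite{PS} concern diagonal sums, in which the systems have no variables in common.

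Theorem \ref{old} arose in a study of maximality, for which we need two more definitions.

\begin{definition}\label{defD}
Let $B_0,B_1,\ldots$ be finite IPR matrices on disjoint blocks of variables. The rows of their {\it DH-matrix\/} are the nonempty finite sums of rows taken from distinct $B_n$'s. If every $B_n$ is $(1)$, this is $\mathbf F$. If the $B_n$ enumerate all the finite IPR matrices, it is denoted by $\mathbf D$.
\end{definition}

Such matrices originate with Deuber and Hindman \cite{DH}, and they are centrally IPR; see \cite[Theorem 2.5]{HLS}.

\begin{definition}
A matrix $A$ {\it image dominates\/} $B$ if every image of $A$ contains an image of $B$. An IPR matrix $A$ is {\it image maximal\/} if it image dominates every IPR matrix obtained by adding rows to it. It is {\it universally image maximal\/} if it image dominates every IPR matrix that image dominates it.
\end{definition}

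The paper is arranged as follows. Section 2 contains background material. In Section 3 we prove our main tool, which says that finitely many non-proportional linear forms can be given independently prescribed values in a certain group of ultrafilters.

Section 4 contains the main result, Theorem \ref{main}. It gives a necessary and sufficient condition for
\[
\textstyle\bigcup_{i=0}^m\big(t_i(\vec b)+MT(\vec a_i,\vec x)\big)
\]
to be IPR, where the $\vec a_i$ are arbitrary compressed sequences and the $t_i$ are arbitrary linear forms in new variables $\vec b$. For instance, $MT(\vec a,\vec x)\cup(b+MT(\vec a',\vec x))$ is IPR if and only if $\vec a$ and $\vec a'$ have the same positive last term. Two new variables are enough for any finite family with a common positive last term, while one translation can serve at most two different sequences. The positive half extends to countable families (Theorem \ref{suff}), and in that form it contains Theorem \ref{old}.

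In Section 5 we add rows to $\mathbf F$ without any new variables. We characterise the matrices that can be added, among those with bounded integer entries and finitely many nonzero entries in each column. In particular, the rows $x_n+2x_{n+1}+x_{n+2}$ can all be added. This answers \cite[Question 3.5]{HLS}, where the opposite answer was expected.

Section 6 concerns maximality. We show that $\mathbf D$ is not image maximal, disproving \cite[Conjecture 5.2]{HLS}, and we answer \cite[Question 5.11]{HLS} in the negative. Translations were used in \cite{HLS} to show that $\mathbf F$ and $\mathbf D$ are not universally image maximal. We show that no matrix is, which answers \cite[Question 6.7]{HLS}. Finally we construct a matrix which has an image in a subset of $\ben$ exactly when that subset is central.

\section{Background}

We identify a row with the linear form that it defines, and a column with its variable. The facts about ultrafilters that we use can be found in \cite[Chapters 1--4]{HS}.

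Give $\beq^d$ the discrete topology. Addition extends to its space of ultrafilters $\beta\beq^d$, where $C\in Q+Q'$ if and only if $\{v:-v+C\in Q'\}\in Q$. This is a compact right topological semigroup, and $Q\mapsto v+Q$ is continuous for $v\in\beq^d$. We write $\overline C$ for the set of ultrafilters containing $C$, and $\ben^*=\beta\ben\setminus\ben$. Recall that $\beta\bez+\ben^*\subseteq\ben^*$. Put
\[
\textstyle H_d=\bigcap_{m\in\ben}\overline{m\bez^d}\qquad\hbox{and}\qquad H=H_1.
\]
Then $H_d$ is a compact subsemigroup, with identity $0$, which contains every idempotent of $\beta\bez^d$. A linear map $\beq^d\to\beq^e$ induces a continuous homomorphism $H_d\to H_e$, which we denote by the same letter. For $v\in\beq^d$ and $q\in H$, we write $vq$ for the image of $q$ under $y\mapsto yv$. Thus $\ell(vq)=\ell(v)q$ for every linear form $\ell$.

Every compact right topological semigroup $S$ contains an idempotent. Idempotents are ordered by putting $e\le e'$ when $e=e+e'=e'+e$. An idempotent $p$ is minimal in this order if and only if it lies in a minimal left ideal, and if and only if $p+S+p$ is a group. A subset of $\ben$ is {\it central\/} if it is a member of a minimal idempotent $p$ of $\beta\ben$. Such a $p$ is also minimal in $H$, because $e\le p$ implies $e=e+p\in\ben^*$. So is $ap$ for every nonzero rational $a$, because $q\mapsto aq$ is an automorphism of $H$.

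Our colourings use expansions to an odd prime base $P$. Every integer has a unique expansion $y=\sum_jd_jP^j$ with $|d_j|<P/2$. For $y\ne0$, let $m(y)$ and $M(y)$ be the lowest and highest positions of a nonzero digit, and put
\[
\lambda(y)=d_{m(y)},\qquad \tau(y)=(d_{M(y)},d_{M(y)-1}),
\]
where $d_{-1}=0$. We have $|y|>P^{M(y)}/2$, and the digits below the top two contribute less than $P^{M(y)-1}/2$ in absolute value. Hence
\begin{equation}\label{top}
\tau(y)=\tau(y')\quad\hbox{implies}\quad y/y'=P^{M(y)-M(y')}(1+\epsilon)\hbox{ with }|\epsilon|<2/P.
\end{equation}

\begin{definition}
Let $\bv=\langle v_1,\ldots,v_s\rangle$ be a sequence in $\beq^d$ and let $\ell$ be a linear form. Then $f_\bv(\ell)$ is the first nonzero term of $\ell(v_1),\ldots,\ell(v_s)$, or $0$ if there is none. For a subspace $U$ of $\beq^d$, we write $U^+$ for the set of vectors in $U$ with nonnegative entries.
\end{definition}

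The next lemma is a version of Rado's argument for the necessity of the columns condition \cite{R}.

\begin{lemma}\label{flag}
Let $U$ be a subspace of $\beq^d$ and let $\cL$ be a finite set of linear forms. The following hold for all sufficiently large primes $P$.
\begin{itemize}
\item[(a)] Suppose that $\vec b\in U$ and that the numbers $\ell(\vec b)$, $\ell\in\cL$, are nonzero integers on which $\lambda$ is constant. Then there is a sequence $\bv$ in $U$ with $f_\bv=1$ on $\cL$.
\item[(b)] Suppose that $\vec b\in U^+$, $z\in\ben$, and $\ell(\vec b)=zP^{k(\ell)}(1+\epsilon_\ell)$ for each $\ell\in\cL$, where $k(\ell)\in\bez$ and $|\epsilon_\ell|<2/P$. Then there is a sequence $\bv$ in $U^+$ with $f_\bv=1$ on $\cL$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $\cL$ into classes $\cL_1,\ldots,\cL_s$, by increasing value of $m(\ell(\vec b))$ in (a) and by decreasing value of $k(\ell)$ in (b). It suffices to find, for each $j$, a vector $v_j$ in $U$ or $U^+$ respectively such that
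\[
\ell(v_j)=1\hbox{ for }\ell\in\cL_j,\qquad \ell(v_j)=0\hbox{ for }\ell\in\cL_{j+1}\cup\cdots\cup\cL_s.
\]
Only finitely many such systems of equations can be formed from $\cL$. So it is enough to show that a fixed insoluble one does not arise when $P$ is large.

(a) If the system has no solution in $U$, there is an integer combination $\sum n_\ell\ell$ of its forms which vanishes on $U$ and has $n=\sum_{\ell\in\cL_j}n_\ell\ne0$. Evaluate it at $\vec b$, divide by the power of $P$ belonging to $\cL_j$, and reduce modulo $P$. This shows that $P$ divides $n$.

(b) The forms in the system map $U^+$ onto a polyhedral cone. If there is no solution in $U^+$, the vector of right hand sides is at a positive distance from this cone. But if $k$ is the exponent belonging to $\cL_j$, then $\vec b/(zP^k)\in U^+$ satisfies each equation to within $2/P$.
\end{proof}

We shall use the following form of the first entries condition of \cite{HL}.

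\begin{corollary}\label{finite}
Let $B$ be a finite IPR matrix with $d$ columns. There is a sequence $\bv$ of nonnegative vectors which spans $\beq^d$ and has $f_\bv=1$ on the rows of $B$.
\end{corollary}

\begin{proof}
Colour $\ben$ by $\tau$, apply (\ref{top}) and Lemma \ref{flag}(b), and append the standard basis to the resulting sequence.
\end{proof}

\section{Prescribing the values of linear forms}

Throughout this section $p$ is a minimal idempotent of $H$. The proof of Theorem \ref{old} rests on the idea of cancelling an unwanted element of the group $p+\beta\ben+p$ by making a new variable represent its inverse. We shall show that a linear form can play the role of that variable, without disturbing finitely many other forms. The elements to be cancelled lie in the following subgroup.

\begin{definition}
$\Gamma_p$ is the subgroup of $p+H+p$ generated by the elements $p+e_1+\cdots+e_k+p$, where the $e_i$ are idempotents of $H$.
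\end{definition}

The first two lemmas use a device familiar from the algebraic proofs of van der Waerden's Theorem and the Central Sets Theorem; see \cite{B} and \cite[Chapters 14 and 15]{HS}. The second is essentially the known fact that central sets contain images of first entries matrices.

\begin{lemma}\label{lift}
Let $\pi:\beq^d\to\beq^e$ be linear and onto. Let $u\in H_e$ and $W\in H_d$ be idempotents with $\pi(W)=0$. There is an idempotent $X\in H_d$ such that $\pi(X)=u$, and $\ell(X)=\ell(W)$ for every linear form $\ell$ for which $\ell(W)$ is minimal in $H$.
\end{lemma}

\begin{proof}
The set $S=\{Q\in H_d:\pi(Q)=u\}$ is a compact semigroup. It is nonempty because $\pi$ has a linear right inverse. Now $S+W$ is a compact subsemigroup of $S$, so it contains an idempotent $X'$, and $X'+W=X'$. Then $X=W+X'$ is an idempotent in $S$ with $X\le W$. Therefore $\ell(X)\le\ell(W)$ for every $\ell$.
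\end{proof}

\begin{lemma}\label{base}
For every nonempty finite sequence $\bv$ in $\beq^d$ there is an idempotent $R_\bv\in H_d$ such that $\ell(R_\bv)=f_\bv(\ell)p$ for all linear forms $\ell$.
\end{lemma}

\begin{proof}
By taking an image under $\vec y\mapsto\sum y_jv_j$, we may assume that $\bv$ is the standard basis. We use induction on $d$, taking $p$ when $d=1$. For $d>1$, apply Lemma \ref{lift} with $\pi$ the map that deletes the first coordinate, $u$ the idempotent already found in $H_{d-1}$, and $W=(1,0,\ldots,0)p$. If the first coefficient of $\ell$ is $a\ne0$, then $\ell(X)=\ell(W)=ap$. Otherwise $\ell$ factors through $\pi$ and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{correct}
Let $\bv$ be a finite sequence spanning a subspace $U$ of $\beq^d$. Let $\cL$ be a finite set of linear forms which are pairwise distinct on $U$, with $f_\bv=1$ on $\cL$. For each $\ell\in\cL$ let $g_\ell\in\Gamma_p$. Then there is $Q\in H_d$ such that $U\in Q$ and $\ell(Q)=g_\ell$ for every $\ell\in\cL$.
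\end{lemma}

\begin{proof}
Composing the forms with $\vec y\mapsto\sum y_jv_j$, we may assume that $\bv$ is the standard basis of $\beq^d$. The forms are then distinct and have first nonzero coefficient $1$, so no two are proportional.

Let $E$ be the image of $H_d$ under $Q\mapsto\langle\ell(Q)\rangle_{\ell\in\cL}$. This is a compact subsemigroup of $H^{\cL}$. By Lemma \ref{base} it contains $\bar p=\langle p,\ldots,p\rangle$, which is a minimal idempotent of $E$ because each of its coordinates is minimal. Hence $\Lambda=\bar p+E+\bar p$ is a subgroup of $(p+H+p)^{\cL}$, and $\Lambda\subseteq E$. Fix $\ell_0\in\cL$ and $g=p+e_1+\cdots+e_k+p$, where the $e_i$ are idempotents. It suffices to show that $\Lambda$ contains the element which has $g$ in coordinate $\ell_0$ and $p$ in all other coordinates.

None of the other forms vanishes identically on $\ker\ell_0$, so we can choose $v\in\ker\ell_0$ at which they are all nonzero. Put $W=vp$. Then $\ell_0(W)=0$, and $\ell(W)$ is a minimal idempotent for every other $\ell\in\cL$. Lemma \ref{lift}, with $\pi=\ell_0$, gives idempotents $X_i$ with $\ell_0(X_i)=e_i$ and $\ell(X_i)=\ell(W)$ for $\ell\ne\ell_0$. Put $X=X_1+\cdots+X_k$. The two elements
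\[
\langle p+\ell(X)+p\rangle_{\ell\in\cL}\qquad\hbox{and}\qquad\langle p+\ell(W)+p\rangle_{\ell\in\cL}
\]
of $\Lambda$ agree outside coordinate $\ell_0$, where their values are $g$ and $p$. Add the inverse of the second to the first.
\end{proof}

The last lemma converts ultrafilters into an image. Its proof is the usual Galvin-Glazer induction, arranged so that a variable may receive contributions at several stages.

\begin{lemma}\label{realise}
Let $A$ be a matrix with finitely many distinct entries in each column. Let $S_0,S_1,\ldots$ be finite sets of variables, with each variable in only finitely many of them. Let $Q_j\in H_{|S_j|}$, regarded as an ultrafilter on the vectors supported on $S_j$. For a linear form $r$, put
\[
\sigma_j(r)=r(Q_j)+r(Q_{j+1})+\cdots,
\]
a sum with finitely many nonzero terms. Suppose that
\begin{itemize}
\item[(a)] there is $w\in\beta\ben$ such that $\sigma_0(r)=w$ for every row $r$;
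\item[(b)] $\sigma_0(x)\in\beta\ben$ for every variable $x$; and
\item[(c)] for each $j$, $\sigma_{j+1}$ takes finitely many values on the rows that involve a variable in $S_j$.
\end{itemize}
Then every member of $w$ contains an image of $A$.
\end{lemma}

\begin{proof}
Let $C\in w$ with $C\subseteq\ben$. Let $r$ range over the rows, for which we put $C_r=C$, and over the remaining single variables, for which we put $C_r=\ben$. We choose vectors $z_j$ supported on $S_j$ so that, for all $j$ and $r$,
\begin{equation}\label{ind}
r(z_0+\cdots+z_{j-1})+\sigma_j(r)\in\overline{C_r}.
\end{equation}
This holds for $j=0$ by (a) and (b). If it holds for $j$, then for each $r$ the set
\[
\{z:r(z_0+\cdots+z_{j-1})+r(z)+\sigma_{j+1}(r)\in\overline{C_r}\}
\]
is a member of $Q_j$. If $r$ involves no variable in $S_j$, this set contains every vector supported on $S_j$. The other $r$ give only finitely many sets, by (c) and the hypothesis on the columns. Choose $z_j$ in all of them.

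Put $\vec x=\sum_jz_j$. For each $r$, taking $j$ large in (\ref{ind}) gives $r(\vec x)\in C_r$.
\end{proof}

\section{Translates of MT-matrices}

\begin{definition}
A {\it translated system\/} is a finite nonempty set $\cS$ of pairs $(t,\vec a)$, where $t$ is a linear form on a fixed space $\beq^d$ and $\vec a$ is a compressed sequence. We put
\[
\textstyle\cS(\vec b,\vec x)=\bigcup_{(t,\vec a)\in\cS}\big(t(\vec b)+MT(\vec a,\vec x)\big).
\]
\end{definition}

For $\vec b\in\ben^d$ and $\vec x\in\ben^\omega$ these sets are the images of a matrix, and we say that $\cS$ is IPR if that matrix is. The form $t=0$ is allowed, and gives an untranslated system.

\begin{theorem}\label{main}
A translated system $\cS$ is IPR if and only if there is a subspace $U$ of $\beq^d$, meeting $\ben^d$, for which the following hold.
\begin{itemize}
\item[(a)] All the sequences in $\cS$ have the same last term, and it is positive.
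\item[(b)] Suppose that $(t,\vec a),(t',\vec a')\in\cS$, that $t=t'$ on $U$, and that $\vec a\ne\vec a'$. Then $t$ is not zero on $U$, and one of the two sequences is obtained from the other by deleting its first term $c$. We then say that $t$ is {\rm shared with weight $c$}.
\item[(c)] There is a sequence $\bu$ in $U$ such that $f_\bu(t)=1$ for every form $t$ of $\cS$ that is not zero on $U$.
\item[(d)] There is a sequence $\bv$ in $U^+$ such that $f_\bv(t)=c$ whenever $t$ is shared with weight $c$.
\end{itemize}
\end{theorem}

By (b), forms that agree on $U$ carry at most two sequences between them, so the weight is well defined. Conditions (c) and (d) are first entries conditions of the kind that governs finite matrices. The proof shows that $U$ can be taken to be the common kernel of some (possibly none) of the forms of $\cS$.

We first prove a stronger form of the sufficiency. Given an idempotent $p$ and $\vec a=\langle a_0,\ldots,a_k\rangle$, write $w(\vec a)=a_0p+\cdots+a_kp$.

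\begin{theorem}\label{suff}
Let $\vec a^*$ be a compressed sequence, and let $\cS_0,\cS_1,\ldots$ be translated systems such that each $\cS_n\cup\{(0,\vec a^*)\}$ satisfies the conditions of Theorem \ref{main}. Let $p$ be a minimal idempotent of $\beta\ben$ and let $C\in w(\vec a^*)$. There are vectors $\vec b_0,\vec b_1,\ldots$ and $\vec x$, with entries in $\ben$, such that $C$ contains $MT(\vec a^*,\vec x)$ and all the sets $\cS_n(\vec b_n,\langle x_k\rangle_{k=n}^\infty)$.
\end{theorem}

\begin{proof}
Write $\vec a^*=\langle a^*_0,\ldots,a^*_h\rangle$ and $q=a^*_hp$. Fix $n$, and let $U$, $\bu$, $\bv$ be as in Theorem \ref{main} for $\cS_n\cup\{(0,\vec a^*)\}$. By appending vectors, we may assume that $\bu$ spans $U$ and that $\bv=\langle v_1,\ldots,v_s\rangle$ ends with a member of $U\cap\ben^d$. We shall find $Q^{(n)}\in H_d$, all of whose coordinate projections are in $\ben^*$, such that
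\begin{equation}\label{goal}
t(Q^{(n)})+w(\vec a)=w(\vec a^*)\qquad\hbox{for all }(t,\vec a)\in\cS_n.
\end{equation}
It will be a sum $Q'+Q''+Q'''$ of three ultrafilters, each having $U$ as a member. If $t$ is zero on $U$, then $\vec a=\vec a^*$ by (b), and (\ref{goal}) is automatic. So consider only the other pairs.

Put $Q'''=v_sp+\cdots+v_1p$. For any form $\ell$ with $f_\bv(\ell)\ne0$, the ultrafilter $\ell(Q''')$ is a sum of idempotents whose last nonzero term is $f_\bv(\ell)p$. For a coordinate form this term is a positive multiple of $p$, so the coordinate projections of $Q'+Q''+Q'''$ will be in $\ben^*$. If $t$ is shared with weight $c$, then $t(Q''')+cp=t(Q''')$ by (d). It follows from (b) that
\[
g_t=q+t(Q''')+w(\vec a)
\]
depends only on the restriction of $t$ to $U$, and not on the pair $(t,\vec a)$. By (a), $w(\vec a)$ ends with $q$, so $g_t\in\Gamma_q$.

By (c) and Lemma \ref{correct}, applied to $q$, there is $Q''$ such that each $t(Q'')$ is the inverse of $g_t$ in $\Gamma_q$. Since $t(Q'')=t(Q'')+q$, we get $t(Q''+Q''')+w(\vec a)=q$. Finally, let $R_\bu$ be given by Lemma \ref{base} for $p$, and put $Q'=a^*_0R_\bu+\cdots+a^*_hR_\bu$. Then $t(Q')=w(\vec a^*)$ by (c). As $w(\vec a^*)+q=w(\vec a^*)$, this proves (\ref{goal}).

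Now apply Lemma \ref{realise} with $S_{2n}$ the set of variables in $\vec b_n$ and $Q_{2n}=Q^{(n)}$, and with $S_{2n+1}=\{x_n\}$ and $Q_{2n+1}=p$. A row arising from $(t,\vec a)\in\cS_n$ involves only $\vec b_n$ and the $x_k$ with $k\ge n$. Since every multiple of $p$ is idempotent, $\sigma_0$ takes the value $t(Q^{(n)})+w(\vec a)=w(\vec a^*)$ on this row. It takes the same value on the rows of $MT(\vec a^*,\vec x)$. The rows involving a given $S_j$ arise from finitely many pairs, and on each of them $\sigma_{j+1}$ is $0$ or is $w(\vec a')$ for a final segment $\vec a'$ of the corresponding sequence. So all the hypotheses of the lemma hold.
\end{proof}

For the necessity we use the gaps in the expansion of an integer. Counting gaps is the method of \cite{DHLL} and \cite{HLSb}. Here we multiply them in a nonabelian group, so as to remember their order.

\begin{proof}[Proof of Theorem \ref{main}]
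Suppose that the conditions hold. If some form of $\cS$ is zero on $U$, let $\vec a^*$ be its sequence. Otherwise let $\vec a^*$ consist of the common last term alone. Then $\cS\cup\{(0,\vec a^*)\}$ also satisfies the conditions. Some colour class is a member of $w(\vec a^*)$, so $\cS$ is IPR by Theorem \ref{suff}.

Conversely, suppose that $\cS$ is IPR. Let $\Sigma$ be the set of terms of its sequences, and let $K$ be the greatest length of a sequence. Let $P$ be a prime which is large in terms of $\cS$. In particular, we require Lemma \ref{flag} to apply whenever $U$ is the common kernel of some of the forms $t$ of $\cS$ and $\cL$ consists of forms $t$ or $t/c$ with $c\in\Sigma$.

Consider the free group whose generators are the symbols $[\theta,\delta]$, where $\theta$ is a possible value of $\tau$ and $\delta$ is a nonzero digit. Free groups are residually finite, so it has a finite quotient $G$ in which distinct reduced words of length at most $2K$ remain distinct. A {\it gap\/} of $y=\sum d_jP^j$ is a pair of positions $i,j$ with $j\ge i+2$, such that $d_i$ and $d_j$ are nonzero and all the digits between them are zero. Label this gap by $[(d_i,d_{i-1}),d_j]$, and let $\Phi(y)\in G$ be the product of the labels, from the lowest gap to the highest. For nonzero $y$ and $y'$, write $y\prec y'$ if $m(y')\ge M(y)+2$. In that case
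\begin{equation}\label{concat}
\begin{gathered}
\lambda(y+y')=\lambda(y),\qquad\tau(y+y')=\tau(y'),\\
\Phi(y+y')=\Phi(y)\,[\tau(y),\lambda(y')]\,\Phi(y').
\end{gathered}
\end{equation}

Colour $\ben$ by $(\lambda,\tau,\Phi)$, and choose $\vec b$ and $\vec x$ such that $\cS(\vec b,\vec x)$ is monochromatic. Each $t(\vec b)$ is then an integer. We may replace the terms of $\vec x$ by sums over successive finite sets of indices, since this only shrinks $\cS(\vec b,\vec x)$. By the finite unions form of Hindman's Theorem, we may therefore assume that for each $a\in\Sigma$ the triple $(\lambda(az),\tau(az),\Phi(az))$ has a constant value $(\lambda_a,\tau_a,h_a)$ for $z\in FS(\vec x)$. By the pigeonhole principle, a further replacement makes each term divisible by a power of $P$ as large as we wish in terms of $\vec b$ and the earlier terms. So we may also assume that $ax_n\prec a'x_{n+1}$ for all $a,a'\in\Sigma$, and that $t(\vec b)\prec ax_0$ whenever $t(\vec b)\ne0$.

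Since $P$ is large, the $\lambda_a$ are distinct, and by (\ref{top}) so are the $\tau_a$. Applying (\ref{concat}) to $ax_0+ax_1$ gives $h_a=[\tau_a,\lambda_a]^{-1}$.

Let $U$ be the common kernel of those forms of $\cS$ that vanish at $\vec b$. Then $\vec b\in U$, and a form of $\cS$ is zero on $U$ exactly when it vanishes at $\vec b$. For $(t,\vec a)\in\cS$, consider the number
\[
y=t(\vec b)+a_0x_0+\cdots+a_kx_k.
\]
All these numbers have the same colour. As $\tau(y)=\tau_{a_k}$ and $y$ has the sign of $a_k$, we obtain (a). If $t(\vec b)\ne0$ then $\lambda(t(\vec b))=\lambda(y)$, so Lemma \ref{flag}(a) gives (c).

To prove (b), define the word
\[
\Omega(\theta,\vec a)=[\theta,\lambda_{a_0}][\tau_{a_0},\lambda_{a_0}]^{-1}
[\tau_{a_0},\lambda_{a_1}][\tau_{a_1},\lambda_{a_1}]^{-1}\cdots
[\tau_{a_{k-1}},\lambda_{a_k}][\tau_{a_k},\lambda_{a_k}]^{-1},
\]
which is empty if $\vec a$ is empty. Let $\vec a^-$ denote $\vec a$ with its first term deleted. Since $\vec a$ is compressed, $\Omega(\theta,\vec a)$ is reduced unless $\theta=\tau_{a_0}$. In that case its reduced form is $\Omega(\theta,\vec a^-)$. Moreover, the sequence can be read off from the second coordinates of the letters. By (\ref{concat}),
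\[
\Phi(y)=\begin{cases}
\Phi(t(\vec b))\,\Omega\big(\tau(t(\vec b)),\vec a\big)&\hbox{if }t(\vec b)\ne0,\\
h_{a_0}\,\Omega(\tau_{a_0},\vec a^-)&\hbox{if }t(\vec b)=0.
\end{cases}
\]

Now let $(t,\vec a)$ and $(t',\vec a')$ be as in (b), so that $t(\vec b)=t'(\vec b)$. If this value were $0$, comparing $\lambda$ would give $a_0=a'_0$, and then comparing $\Phi$ would give $\vec a=\vec a'$. So it is nonzero. Put $\theta=\tau(t(\vec b))$. By the choice of $G$, the words $\Omega(\theta,\vec a)$ and $\Omega(\theta,\vec a')$ have the same reduced form. If neither of $\tau_{a_0},\tau_{a'_0}$ equals $\theta$, or if both do, this forces $\vec a=\vec a'$. So exactly one does, say $\tau_{a_0}=\theta$, and then $\vec a'=\vec a^-$. This proves (b).

We have also shown that $\tau(t(\vec b))=\tau(cx_0)$ whenever $t$ is shared with weight $c$. By (\ref{top}), Lemma \ref{flag}(b) applies to the forms $t/c$ with $z=x_0$, and it gives (d).
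\end{proof}

\begin{corollary}
All sequences of coefficients below are assumed to be compressed.
\begin{itemize}
\item[(a)] The system $MT(\vec a,\vec x)\cup(b+MT(\vec a',\vec x))$ is IPR if and only if $\vec a$ and $\vec a'$ have the same positive last term.
\item[(b)] Let $t_0,\ldots,t_m$ be distinct rows of a finite IPR matrix, for example $t_i=b_0+ib_1$, and let $\vec a_0,\ldots,\vec a_m$ end in $1$. Then every central set contains a set of the form $FS(\vec x)\cup\bigcup_{i=0}^m(t_i(\vec b)+MT(\vec a_i,\vec x))$.
\item[(c)] Let $\vec a\ne\vec a'$ end in $1$. The system
\[
FS(\vec x)\cup(b+MT(\vec a,\vec x))\cup(b+MT(\vec a',\vec x))
\]
is IPR if and only if one of the sequences is obtained from the other by deleting a positive first term.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (c) are cases of Theorem \ref{main} with $d=1$, where necessarily $U=\beq$. For (b), use Corollary \ref{finite} and Theorem \ref{suff} with $U=\beq^d$ and $\vec a^*=\langle1\rangle$.
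\end{proof}

Theorem \ref{old} is the case of Theorem \ref{suff} in which $\vec a^*=\langle1\rangle$ and $\cS_n=\{(b,\vec a_n)\}$. For infinite families, the passage to tails of $\vec x$ cannot in general be avoided. Indeed, $b_a+MT(\langle a,1\rangle,\vec x)$ contains two numbers differing by $ax_1$. If we colour $y$ according to which quarter of $[0,1)$ contains the fractional part of $y\sqrt2$, these sets cannot be monochromatic for every $a\ge2$.

\section{Extending the Finite Sums matrix}

Call a matrix {\it column-finite\/} if each column has finitely many nonzero entries. When the rows to be added form such a matrix, the correction previously made by a translation can be hidden inside the original variables. We prove this for all DH-matrices. If $r$ is a form in the variables of a DH-matrix, let $\bl(r)$ be the set of $n$ such that $r$ involves a variable of block $n$.

\begin{theorem}\label{colfin}
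Let $E$ be the DH-matrix of $B_0,B_1,\ldots$, and let $N$ be a column-finite matrix in the same variables with no zero row. Suppose that there are orderings $<_1$ and $<_2$ of the blocks, each of type $\omega$, with the following property: if $r$ is a row of $N$, and $n$ is the $<_1$-least or the $<_2$-greatest member of $\bl(r)$, then the restriction of $r$ to block $n$ is a row of $B_n$. Then $\binom NE$ is centrally IPR.
\end{theorem}

\begin{proof}
We may assume that the rows of $N$ are distinct and are not rows of $E$. Let $p$ be a minimal idempotent of $\beta\ben$. For each $n$, choose $\bv_n$ for $B_n$ by Corollary \ref{finite}, and let $R_n=R_{\bv_n}$ be given by Lemma \ref{base}.

For a row $r$ of $N$, let $I(r)$ be the union of the sets $\bl(r')$, over the rows $r'$ of $N$ for which $\bl(r')$ meets $\bl(r)$. Since $N$ is column-finite, $I(r)$ is finite and each $n$ lies in only finitely many of the sets $I(r)$. Concatenate the sequences $\bv_n$, $n\in I(r)$, in the order $<_1$, and let $f_r$ be the function $f$ associated with the resulting sequence. Then $f_r(r)=1$, and $f_r(s)\in\{0,1\}$ for every row $s$ of $E$.

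We claim that no row $s\ne r$ of $\binom NE$ restricts to a nonzero multiple of $r$ on the blocks in $I(r)$. If $s$ is a row of $E$, such a restriction is again a row of $E$ and has $f_r(s)=1$, so it equals $r$, contrary to assumption. If $s$ is a row of $N$, then $\bl(s)$ meets $\bl(r)$, so $\bl(s)\subseteq I(r)$. Then $f_r(s)=1$, and $s=r$. This proves the claim.

The rows $s$ have only finitely many different restrictions to the blocks in $I(r)$. Divide each nonzero restriction by $f_r(s)$ and apply Lemma \ref{correct}. By the claim, for any choice of $g_r\in\Gamma_p$ we obtain an ultrafilter $Y_r$ on these blocks with
\begin{equation}\label{Y}
r(Y_r)=g_r,\qquad s(Y_r)=f_r(s)p\quad\hbox{for all other rows $s$ of }\textstyle\binom NE.
\end{equation}
The $g_r$ will be chosen below.

We now form a sequence for Lemma \ref{realise}. It contains each $Y_r$ once and each $R_n$ twice, and we say that the two occurrences of $R_n$ {\it open\/} and {\it close\/} block $n$. List the blocks as $n_0<_2n_1<_2\cdots$. At stage $k$, consider the finitely many $r$ such that $n_k\in I(r)$ and $Y_r$ has not yet been listed. Open further blocks, in the order $<_1$, until $n_k$ and all members of these sets $I(r)$ have been opened. Then list these $Y_r$, and close $n_k$. Thus blocks are opened in the order $<_1$ and closed in the order $<_2$. Each $Y_r$ comes after the opening, and before the closing, of every block in $I(r)$.

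If $s$ is a row of $E$, then every term of $\sigma_0(s)$ is $p$ or $0$, and some term is $p$. So $\sigma_0(s)=p$, and every $\sigma_j(s)$ is $p$ or $0$.

Let $r$ be a row of $N$. The first nonzero term of $\sigma_0(r)$ comes from opening the $<_1$-least member of $\bl(r)$, and the last comes from closing the $<_2$-greatest. By hypothesis both are $p$. By (\ref{Y}), every term other than $g_r$ is a multiple of $p$ which does not depend on the choice of any $g_{r'}$. Since $g_r=p+g_r+p$, it follows that
\[
\sigma_0(r)=\gamma_r+g_r+\gamma'_r,
\]
where $\gamma_r,\gamma'_r\in\Gamma_p$ are independent of those choices. Choose each $g_r$ so that this sum is $p$.

Condition (a) of Lemma \ref{realise} now holds with $w=p$. For a variable $x$ in block $n$, the last nonzero term of $\sigma_0(x)$ is $f_{\bv_n}(x)p$, and $f_{\bv_n}(x)>0$. This gives (b). Condition (c) holds because only finitely many rows of $N$ involve a given variable. So every member of $p$ contains an image of $\binom NE$.
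\end{proof}

For $\mathbf F$ the condition is also necessary, provided that the entries are bounded integers. The proof of necessity adapts that of \cite[Theorem 3.6]{HLS}. Let $\mathbf F'$ consist of the rows $x_n$ and $x_m+x_n$ with $m\ne n$.

\begin{theorem}\label{Fiff}
Let $N$ be a column-finite matrix with bounded integer entries. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\binom N{\mathbf F}$ is centrally IPR.
\item[(b)] $\binom N{\mathbf F'}$ is IPR.
\item[(c)] There are two orderings of the columns, each of type $\omega$, such that every row of $N$ has first nonzero entry $1$ in the first ordering and last nonzero entry $1$ in the second.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{colfin}, (c) implies (a), and clearly (a) implies (b). Assume (b). Let $L$ bound the absolute values of the entries, let $P$ be large in terms of $L$, and choose $\vec x$ giving an image on which $\lambda$ and $\tau$ are constant.

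If $i\ne j$ and $m(x_i)=m(x_j)$, then $\lambda(x_i+x_j)\equiv2\lambda(x_i)\pmod P$, which is impossible. So we can order the columns by $m(x_i)$. If a row $r$ has first nonzero entry $a$ in this ordering, in column $i$, then $\lambda(r(\vec x))\equiv a\lambda(x_i)\pmod P$. Hence $a=1$.

If $i\ne j$ and $M(x_i)=M(x_j)$, then (\ref{top}) shows that $(x_i+x_j)/x_i$ is within $2/P$ of $2$. This contradicts (\ref{top}) for $x_i+x_j$ and $x_i$. So we can also order the columns by $M(x_i)$. Suppose that $r$ has last nonzero entry $a$ in this ordering, in column $i$. By (\ref{top}),
\[
\textstyle|r(\vec x)/x_i-a|\le 2L\sum_{k\ge1}P^{-k}=2L/(P-1).
\]
Applying (\ref{top}) to $r(\vec x)$ and $x_i$ now gives $a=1$.
\end{proof}

\begin{corollary}\label{band}
Let $k\ge1$ and let $a_0,\ldots,a_k$ be integers with $a_0,a_k\ne0$. The matrix obtained from $\mathbf F$ by adding all the rows $a_0x_n+a_1x_{n+1}+\cdots+a_kx_{n+k}$ is IPR if and only if $a_0=a_k=1$. In that case it is centrally IPR.
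\end{corollary}

\begin{proof}
The necessity is \cite[Theorem 3.6]{HLS}. For the sufficiency, use the natural ordering twice in Theorem \ref{Fiff}.
\end{proof}

The sequence $\langle1,2,1\rangle$ gives a positive answer to \cite[Question 3.5]{HLS}. This is consistent with \cite[Theorem 4.5]{HLS}, by which no integer row can be added to $\mathbf F$ if the digits of each variable must lie well above those of its predecessor. In our construction the digits of neighbouring variables overlap.

\section{Image domination and image maximality}

Let $A_0$ be the matrix consisting of $\mathbf F'$ and the rows $x_n+2x_{n+1}+x_{n+2}$. It is centrally IPR by Corollary \ref{band}, and the absolute values of the entries in each row add up to at most $4$. It is asked in \cite[Question 5.11]{HLS} whether $\mathbf D$ image dominates every centrally IPR matrix in which these sums are bounded.

\begin{theorem}
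No DH-matrix image dominates $A_0$, and no DH-matrix is image maximal. In particular, $\mathbf D$ is not image maximal.
\end{theorem}

\begin{proof}
Let $E$ be the DH-matrix of $B_0,B_1,\ldots$, and choose $\bv_n=\langle v_{n,j}\rangle_j$ for $B_n$ by Corollary \ref{finite}. Substitute $\sum_jz_{n,j}v_{n,j}$ for the variables of block $n$. This turns $E$ into a matrix $E'$ in the variables $z_{n,j}$, in which the restriction of any row to any block is zero or has first nonzero entry $1$.

Each column of $E'$ has finitely many distinct entries. Choose the $z_{n,j}$ one at a time, by increasing $n$ and within each block by decreasing $j$, making each sufficiently large and sufficiently divisible. In this way we can ensure that the original variables and all the rows take values in $\ben$. We can also ensure that a combination $\rho-\rho'-\rho''$ or $\rho-\rho'-2\rho''-\rho'''$ of rows of $E'$ takes the value $0$ only if it is the zero row. Let $J$ be the resulting image of $E$.

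Suppose that $J$ contains the image of $A_0$ given by $\vec x$, and let $\rho_n$ be a row of $E'$ with value $x_n$. Then $\rho_m+\rho_n$, for $m\ne n$, and $\rho_n+2\rho_{n+1}+\rho_{n+2}$ are rows of $E'$. Hence, within any block, the nonzero restrictions of the $\rho_n$ begin in distinct columns. So each block is involved in only finitely many of the $\rho_n$, and there is a block which is involved in some $\rho_n$ but not in $\rho_0$. Choose the $\rho_n$ that begins furthest to the left in this block. Then $n\ge1$, and the first nonzero entry of $\rho_{n-1}+2\rho_n+\rho_{n+1}$ in this block is $2$. This contradiction shows that $E$ does not image dominate $A_0$.

Now let $y_n$ be the first row of $B_n$, and add the rows $y_n+2y_{n+1}+y_{n+2}$ to $E$. The new matrix is IPR by Theorem \ref{colfin}. Any image of it contained in $J$ would contain an image of $A_0$, so $E$ does not image dominate it.
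\end{proof}

In the remaining results we use the fact that variables need not be coloured. This lets a matrix express inequalities.

\begin{lemma}\label{encode}
Consider countably many unknowns ranging over $\ben$, and countably many inequalities $L\ge0$, where each $L$ is a linear form with integer coefficients. Let $\mathcal V$ be a set of linear forms, one of which is a single unknown $y$. There is a matrix whose images, apart possibly from $\beq$, are precisely the sets $\{\ell(\vec u):\ell\in\mathcal V\}$ for which $\vec u$ satisfies the inequalities.
\end{lemma}

\begin{proof}
For each $L$ and each $n\in\ben$, introduce a new variable $w_{L,n}$. As rows, take the members of $\mathcal V$ and all the forms
\[
y+h(nL+y-w_{L,n}),\qquad h\in\beq.
\]
If one of the brackets is nonzero, the image is $\beq$. Otherwise the new rows all take the value $y$. Also $nL+y>0$ for every $n$, so $L\ge0$. Conversely, if the inequalities hold then we can put $w_{L,n}=nL+y$.
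\end{proof}

Unknowns ranging over $\bez$ can also be used, since they can be written as differences. The category argument in the next proof is the standard one associated with Talagrand's characterisation of meagre filters \cite{Ta}.

\begin{theorem}\label{nomax}
For every IPR matrix $A$ there is an IPR matrix which image dominates $A$ and is not image dominated by $A$. Thus no matrix is universally image maximal.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the family of subsets of $\ben$ that contain an image of $A$. No finitely many sets outside $\mathcal U$ cover $\ben$, so there is an ultrafilter $q\subseteq\mathcal U$. We may take $q$ to be nonprincipal: if $\{n\}$ is an image then so is every $\{kn\}$, and any ultrafilter containing $n\ben$ will do.

Identify subsets of $\ben$ with points of $2^\ben$. The set of pairs $(\vec x,X)$ such that $X$ contains every entry of $A\vec x$ is closed. So $\mathcal U$ is analytic, and therefore has the Baire property \cite[Theorem 21.6]{K}. It is not meagre, because complementation is a homeomorphism and $\mathcal U$ contains each set or its complement. Hence $\mathcal U$ is comeagre in some basic open set $O=\{X:X\cap[1,n_0]=X_0\}$, where $n_0\ge2$. Choose dense open subsets $O_0\supseteq O_1\supseteq\cdots$ of $O$ whose intersection lies in $\mathcal U$.

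Given $n_k$, we can find $n_{k+1}\ge n_k^2$ and a subset $Z_k$ of $I_k=(n_k,n_{k+1}]$ such that every $X\in O$ with $X\cap I_k=Z_k$ lies in $O_k$. (Deal in turn with the finitely many possibilities for $X\cap[1,n_k]$.) Choose $i\in\{0,1,2\}$ such that $\bigcup_jI_{3j+i}\in q$, and write $I_{3j+i}=[\alpha_j,\gamma_j]$. The set
\[
\textstyle S=X_0\cup\bigcup_jZ_{3j+i+2}
\]
lies in every $O_k$, so it contains an image of $A$. It misses every interval $[\alpha_j,\gamma_j^2]$.

We now construct a matrix $A'$ which has an image in every member of $q$, but has none in $S$. For $0\le m\le j$, impose the inequalities
\[
\alpha_jk_{m,j}\le y_{m,j}\le2\alpha_jk_{m,j},\qquad 0\le y_{m,j}-y_{m,j+1}\le\gamma_jt.
\]
Here $t$ and the $y_{m,m}$ range over $\ben$, and the other unknowns range over $\bez$. Let $A'$ be given by Lemma \ref{encode} with $\mathcal V=\{y_{m,m}:m\in\omega\}$.

Let $X\in q$. For each $m$ there are $j(m)\ge m$ and $y_m\in X\cap[\alpha_{j(m)},\gamma_{j(m)}]$. Put $y_{m,j}=y_m$ for $m\le j\le j(m)$, and $y_{m,j}=0$ for $j>j(m)$. With $t=1$ and $k_{m,j}=\lfloor y_{m,j}/\alpha_j\rfloor$, the inequalities hold. So $X$ contains an image of $A'$.

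On the other hand, take any solution of the inequalities, and choose $m$ with $\gamma_m\ge2t$. Each $y_{m,j}$ is $0$ or at least $\alpha_j$, and $y_{m,j}$ does not increase with $j$. So there is a last $j\ge m$ with $y_{m,j}>0$. For this $j$,
\[
\alpha_j\le y_{m,m}\le t(\gamma_m+\cdots+\gamma_j)\le2t\gamma_j\le\gamma_j^2.
\]
Thus $y_{m,m}\notin S$, and $S$ contains no image of $A'$.

Let $B=\left(\begin{smallmatrix}A&\mathbf O\\ \mathbf O&A'\end{smallmatrix}\right)$. Every member of $q$ contains an image of $B$, so $B$ is IPR. Clearly $B$ image dominates $A$, and the set $S$ shows that $A$ does not image dominate $B$.
\end{proof}

The situation for centrally IPR matrices is the opposite. In \cite[Section 5]{HLS} the matrix $\mathbf D$ was considered as a candidate for a universal centrally IPR matrix, and was shown not to be one. Such a matrix does exist. It is modelled on the combinatorial characterisation of central sets due to Hindman, Maleki and Strauss \cite{HMS}.

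\begin{theorem}
There is a matrix $\mathbf C$ such that a subset of $\ben$ is central if and only if it contains an image of $\mathbf C$. Consequently, a matrix is centrally IPR if and only if $\mathbf C$ image dominates it.
\end{theorem}

\begin{proof}
Take unknowns $t$, $g_l$, $a_n$ and $u_{n,l,i}$ ranging over $\ben$, where $n\in\omega$ and $0\le l,i\le n$, subject to
\[
a_n+it\le u_{n,l,i}\le a_n+it+g_l.
\]
Let $\mathcal V$ consist of the sums $u_{n_1,l_1,i_1}+\cdots+u_{n_s,l_s,i_s}$ in which $s\ge1$ and $l_{j+1}>n_j$ for all $j<s$. Let $\mathbf C$ be given by Lemma \ref{encode}.

Suppose that $C\in p$, where $p$ is a minimal idempotent. The set $C^\star=\{y\in C:-y+C\in p\}$ is in $p$, and so is $-y+C^\star$ for each $y\in C^\star$ \cite[Lemma 4.14]{HS}. Put $t=1$. Suppose that the unknowns with first index less than $n$ have been chosen, and that the finite set $Y_n$ of values of the members of $\mathcal V$ formed from them lies in $C^\star$. Then $C_n=C^\star\cap\bigcap_{y\in Y_n}(-y+C^\star)$ is in $p$.

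Since $p$ is minimal, $\{y\in\ben:-y+C_n\in p\}$ has bounded gaps \cite[Theorem 4.39]{HS}. Choose $g_n$ so that this set meets every interval $[i,i+g_n]$ with $i\in\omega$. For $l,i\le n$, pick $y_{l,i}\in[i,i+g_l]$ with $-y_{l,i}+C_l\in p$. Choose $a_n$ in all of these finitely many sets, and put $u_{n,l,i}=a_n+y_{l,i}\in C_l$. Each new value is $u_{n,l,i}$ or $y+u_{n,l,i}$ with $y\in Y_l$, so it lies in $C^\star$. Thus $C$ contains an image of $\mathbf C$.

Conversely, take any solution of the inequalities, and let $D_l$ be the set of values of the members of $\mathcal V$ with $l_1\ge l$. We show that $D_0$ is central. The sets $D_l$ decrease, and for each $y\in D_l$ there is $l'$ with $y+D_{l'}\subseteq D_l$. Hence $T=\bigcap_l\overline{D_l}$ is a compact subsemigroup of $\beta\ben$ \cite[Theorem 4.20]{HS}.

Let $q\in\beta\ben$ be a cluster point of the sequence $\langle a_n\rangle$. Given $y\in\ben$, choose $i$ with $y\le it<y+t$. For all $n\ge\max\{i,l\}$ we have $0\le u_{n,l,i}-(y+a_n)\le t+g_l$. It follows that the closed set $\bigcup_{k=0}^{t+g_l}\overline{-k+D_l}$ contains $\ben+q$, and hence contains $\beta\ben+q$. Let $L\subseteq\beta\ben+q$ be a minimal left ideal, and let $q'\in L$. For each $l$ there is $k\ge0$ with $k+q'\in L\cap\overline{D_l}$. Since $L$ is compact, $L\cap T$ is a nonempty compact semigroup. Any idempotent in it is minimal and has $D_0$ as a member.
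\end{proof}

We have not settled \cite[Conjecture 3.3]{HLS}, which concerns IPR matrices to which no new row at all can be added. Allowing for a rescaling of the variables, it asks the following.

\begin{question}
Let $A$ be an $\omega\times\omega$ IPR matrix which ceases to be IPR whenever a new row is added. Must there be $\vec v\in\ben^\omega$ and $c>0$ such that the rows of $A$ are exactly those $\vec r$ with $\vec r\cdot\vec v=c$?
\end{question}

\end{document}
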